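\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{A Sublinear Approximation for $k$-Directed Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{$k$-Directed Steiner Forest}: given an $n$-vertex directed graph with arbitrary nonnegative edge costs, a set of ordered vertex pairs, and an integer $k$, find a cheapest subgraph that connects at least $k$ of the pairs. The best known approximation ratio is the $O(k^{1/2+\eps})$ of Feldman, Kortsarz, and Nutov [SODA 2009], which can exceed $n$. Their work left open whether a ratio sublinear in $n$ is possible. We show that it is, by giving a randomized polynomial time $O(n^{22/35+\eps})$-approximation for every constant $\eps>0$. The exponent $22/35<0.629$ is also smaller than the $2/3$ obtained by Berman et al.~[ICALP 2011] for the special case in which all pairs must be connected.

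The main technique is to confine the paths of an unknown optimal solution to a short list of small vertex sets, which we call \emph{containers}. We attempt to round a fractional solution by sampling edges and vertices. A failed attempt yields a list of containers together with a linear inequality. If the optimum satisfies the inequality, we can use it as a cutting plane. If it does not, then many optimal paths pass through the containers, and ten guessed edges are enough to find a cheap set of edges whose purchase creates junction trees of low density.
\end{abstract}

\section{Introduction}

A network designer does not always have to serve every request. Often it is enough to meet a quota, and deciding which requests to serve is then part of the problem. This freedom can change the complexity considerably. Undirected Steiner Forest has a constant-factor approximation, but its quota version contains Smallest $k$-Edge Subgraph~\cite{HJ06}, for which only polynomial ratios are known.

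Nevertheless, ratios sublinear in the number of vertices have long been available both for undirected graphs with a quota and for directed graphs without one. In this paper we obtain such a ratio for directed graphs with a quota.

\subsection{$k$-Directed Steiner Forest}

An instance of {\sc $k$-Directed Steiner Forest} ({\sc $k$-DSF}) consists of a directed graph $G=(V,E)$ with $n$ vertices, rational edge costs $c_e\ge 0$, a set $D\subseteq V\times V$ of pairs, and an integer $k\le |D|$. A set of edges \emph{connects} the pair $(s,t)$ if it contains a directed path from $s$ to $t$. We want a set of edges of minimum total cost that connects at least $k$ pairs of $D$. The case $k=|D|$ is {\sc Directed Steiner Forest} ({\sc DSF}). Since $k$ can be of order $n^2$, the known $O(k^{1/2+\eps})$-approximation~\cite{FKN12} guarantees only $O(n^{1+\eps})$ in terms of $n$.

The sublinear algorithms for {\sc DSF}~\cite{FKN12,BBMRY13} combine three tools. Pairs with expensive optimal paths are connected by \emph{junction trees}, which route many pairs through one root. Pairs whose cheap paths cover many vertices are connected through randomly sampled vertices. The remaining pairs are connected by rounding a linear program. A quota creates two difficulties for this scheme. A fractional solution may serve every pair to the tiny extent $k/|D|$, so a pair can be hard to round even if it has only one path. Also, a subgraph with a low cost per pair is useless if it connects, and pays for, far more than $k$ pairs.

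\subsection{Containers}

Scale the optimum to $1$ and let $\beta$ be the ratio we are aiming for. Junction trees handle optimal paths of cost more than $1/\beta$, so suppose for this overview that all optimal paths cost about $1/\beta$. Then we can afford to buy $\beta^2$ shortest paths. The important parameter is $\lambda=n^2/\beta^3$, which exceeds $1$ exactly when $\beta<n^{2/3}$.

Given a fractional solution, we first extend each source forward and each sink backward for as long as the fractional values pay for it. We then try to bridge the gaps with shortest paths between sampled vertices. If this connects too few pairs, we obtain at most $k\beta\lambda$ containers, each with at most $2\lambda$ vertices, such that little fractional value is available to cheap paths that cross their gap outside a container. We may assume that the same is true of the integral optimum, as otherwise we have separated it from the fractional solution.

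It remains to exploit the containers. There are about $\beta$ edges of the optimum, the \emph{hubs}, that together meet many of the optimal paths. One junction tree per hub may be too expensive because some edges are paid for by many hubs. The containers give every candidate for a hub a list of edges it might need. We buy the edges that appear on many lists. If some unbought edge is still needed by many true hubs, we guess it and discard the candidates that do not list it. Each guess increases the proportion of true hubs among the candidates, and the exponent $22/35$ is chosen so that this can happen at most ten times.

\subsection{Summary of Main Results}

In Section~\ref{sec:containers} we give the rounding procedure and construct the containers. In Section~\ref{sec:algorithm} we show how to use them, and prove the following.

\vspace{.1in}
{\bf Theorem~\ref{thm:main}.}
For every constant $\eps>0$ there is a randomized polynomial time algorithm that, with high probability, gives an $O(n^{22/35+\eps})$-approximation to {\sc $k$-DSF}.
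\vspace{.1in}

The quota is met in full and the costs are unrestricted. We do not claim that the exponent is best possible.

\subsection{Related Work}

Charikar et al.~\cite{CCC99} gave the first nontrivial algorithm for {\sc $k$-DSF}, with ratio $\tO(k^{2/3})$. Chekuri, Even, Gupta, and Segev~\cite{CEGS11} obtained $O(k^{1/2+\eps})$ for {\sc DSF}, and we use their algorithm for junction trees as a black box. The work closest to ours is that of Feldman, Kortsarz, and Nutov~\cite{FKN12}. They extended the $O(k^{1/2+\eps})$ bound to {\sc $k$-DSF} and gave the first sublinear ratio for {\sc DSF}, namely $O(n^{4/5+\eps})$, but obtained no sublinear ratio for {\sc $k$-DSF}. Berman et al.~\cite{BBMRY13} improved the ratio for {\sc DSF} to $O(n^{2/3+\eps})$. With unit costs it was improved further to $O(n^{3/5+\eps})$~\cite{CDKL20} and $O(n^{4/7+\eps})$~\cite{AB24}. All of these improvements concern the case $k=|D|$. For the undirected problem with a quota, Gupta et al.~\cite{GHNR10} gave an $O(\min\{\sqrt n,\sqrt k\})$-approximation, and the dependence on $n$ was recently improved to $n^{0.3+\eps}$~\cite{Chl26} and $\tO(n^{1/4})$~\cite{ZX26}. Those two papers rely on tree embeddings of undirected metrics. On the negative side, {\sc DSF} is already as hard to approximate as Label Cover~\cite{DK99}.

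Several of our techniques come from earlier work. Combining LP rounding with shortest paths through sampled vertices goes back to~\cite{FKN12,BGJRW12} and was developed in~\cite{DK11,BBMRY13}. Using a failed rounding as a separation oracle appears in Carr et al.~\cite{CFLP00} and, for {\sc DSF}, in~\cite{BBMRY13}. Guessing a few elements of an unknown solution in order to shrink a set of candidates is the idea behind the method of Kleitman and Winston~\cite{KW82} and behind the algorithms for Densest $k$-Subgraph~\cite{BCCFV10} and Minimum $k$-Union~\cite{CDM17}.

\section{Preliminaries}

Fix $\eps>0$ and let
\[
\beta=n^{22/35},\qquad \lambda_0=n^2/\beta^3=n^{4/35}.
\]
The notation $\tO$ and $\tOm$ hides factors polylogarithmic in $n$, and constants may depend on $\eps$. By adding isolated vertices we may assume that $n$ is larger than any given constant. We also assume that the instance is feasible, that $G$ has no loops or parallel edges, and that $s\ne t$ for every pair $(s,t)\in D$. We write $E(A,B)$ for the set of edges from $A$ to $B$, and $x(F)=\sum_{e\in F}x_e$ for a vector $x$ indexed by edges. To make a set of edges \emph{free} is to set their costs to zero.

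\subsection{Good Sets}

An edge set $F$ is \emph{$\rho$-good for} $D'\subseteq D$ if it connects $q\ge1$ pairs of $D'$ and
\[
c(F)\le \rho\cdot\min\{q,k\}/k .
\]
When $D'=D$ we just say that $F$ is $\rho$-good. Pairs beyond the quota earn no credit in this definition. The least $\rho$ for which a given set is $\rho$-good is easy to compute. Our procedures can therefore try polynomially many candidates and keep the best one.

\begin{lemma}\label{lem:greedy}
Suppose that in polynomial time and with high probability we can find a $\rho$-good set in every instance whose optimum is at most $1$, where $\rho$ depends only on $n$. Then {\sc $k$-DSF} has a randomized $O(\rho\log n)$-approximation.
\end{lemma}
\begin{proof}
Instances with optimum $0$ are trivial. Otherwise, by trying polynomially many powers of two, we can scale the costs so that the optimum lies in $(1/2,1]$. Find a $\rho$-good set, delete the pairs that it connects, decrease $k$ by their number, and repeat until the quota is met. The original optimal solution remains feasible throughout. If iteration $i$ has quota $k_i$ and connects $q_i$ pairs, the total cost is at most $\rho\sum_i\min\{q_i,k_i\}/k_i\le\rho(1+\ln k)$.
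\end{proof}

From now on we fix a solution $H^*$ with $c(H^*)\le1$, a set $D^*$ of exactly $k$ pairs that it connects, and a simple path $P_p\subseteq H^*$ for every $p\in D^*$. We delete all edges of cost greater than $1$. Our goal is to find an $\tO(n^\eps\beta)$-good set.

The next lemma spreads the cost of one purchase over many good sets. It holds for any nonnegative costs, as does Lemma~\ref{lem:junction} below.

\begin{lemma}\label{lem:amortize}
Let $F\subseteq E$, $D'\subseteq D$, and $0<q_0\le k$. Suppose that for every $D''\subseteq D'$ with $|D'\setminus D''|<q_0$ we can find a set that is $\rho$-good for $D''$ when $F$ is free. Then we can find a set that is $(2\rho+c(F)k/q_0)$-good for $D'$.
\end{lemma}
\begin{proof}
Repeatedly find such a set and delete the pairs it connects, stopping once $q\ge q_0$ pairs have been deleted. If the sets connect $q_1,q_2,\dots$ new pairs, then $\sum_{i\ge1}\min\{q_i,k\}\le\min\{q,2k\}$. So their union with $F$ costs at most $c(F)+2\rho\min\{q,k\}/k$, and the claim follows from $\min\{q,k\}\ge q_0$. We need not know $q_0$, since we can try every stopping point.
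\end{proof}

\subsection{Junction Trees}

A \emph{junction tree} is the union of a tree directed into a root $r$ and a tree directed out of $r$. Its \emph{density} is its cost divided by the number of pairs that it connects through $r$.

\begin{theorem}[Chekuri et al.~\cite{CEGS11}]\label{thm:cegs}
For every constant $\delta>0$ there is a polynomial time algorithm that, given a directed graph with nonnegative edge costs and a set $D$ of pairs, finds a junction tree whose density is $O(|D|^{\delta})$ times the minimum.
\end{theorem}

The tree returned by this algorithm may overshoot the quota. We can trim it if we have a bound on the costs of the paths.

\begin{lemma}\label{lem:junction}
Let $D'\subseteq D$ and $0<\ell\le1$ be given. Suppose there are an edge set $J$, a vertex $r$, and $q'\ge1$ pairs of $D'$, each connected in $J$ by a walk through $r$ of cost at most $\ell$. If $c(J)/q'\le\sigma/k$ where $\sigma=\tO(\min\{\beta,1/\ell\})$, then in polynomial time we can find a set that is $\tO(n^\eps\beta)$-good for $D'$.
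\end{lemma}
\begin{proof}
We try every $r$. Take two disjoint copies of $G$ without the edges of cost greater than $\ell$. In the first keep only the vertices at distance at most $\ell$ to $r$, and in the second only those at distance at most $\ell$ from $r$. Add an edge of cost zero from the first copy of $r$ to the second. Place the sources in the first copy and the sinks in the second. This graph has a junction tree of density at most $2\sigma/k$. Theorem~\ref{thm:cegs} thus gives a subgraph that connects $q\ge1$ pairs at cost $w\le\eta\sigma q/k$, where $\eta=O(n^\eps)$. After pruning, it consists of the new edge, an in-tree in the first copy, and an out-tree in the second. Each tree has fewer than $n$ edges, so $w\le2n\ell$.

If $q\le4k$, its image in $G$ is $4\eta\sigma$-good. Otherwise let $z=\max\{\ell,2w\sqrt{k/q}\}$ and split each tree in the standard way. While the tree costs at least $z$, take a deepest vertex whose subtree costs at least $z$. Every branch below this vertex costs less than $2z$, so we can detach some branches of total cost between $z$ and $3z$. This covers the tree by at most $w/z+1\le\sqrt{q/k}$ subtrees of cost at most $3z$ each. Join the root of each subtree to $r$ by a shortest path, at cost at most $\ell\le z$.

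There are at most $q/k$ ways to choose one subtree on each side, so some choice connects at least $k$ pairs. It costs at most $8z$. Multiplying our two bounds on $w$ gives $w\sqrt{k/q}\le\sqrt{2n\ell\eta\sigma}=\tO(\sqrt{\eta n})$, so this choice is $\tO(n^\eps\beta)$-good.
\end{proof}

Call $p\in D^*$ \emph{cheap} if $c(P_p)\le1/\beta$.

\begin{lemma}\label{lem:expensive}
If fewer than $k/2$ pairs are cheap, then we can find an $\tO(n^\eps\beta)$-good set.
\end{lemma}
\begin{proof}
For some power of two $\ell\in(1/\beta,1]$, there are $\tOm(k)$ paths $P_p$ with cost in $(\ell/2,\ell]$. Since $c(H^*)\le1$, some edge lies on $\tOm(k\ell)$ of them. Apply Lemma~\ref{lem:junction} with $J=H^*$ and with $r$ an endpoint of that edge, trying every $\ell$.
\end{proof}

We may thus assume that at least $k/2$ pairs are cheap.

\section{Rounding and Containers}\label{sec:containers}

Throughout this section we are given a vector $x\in\mathbb{R}_{\ge0}^E$ with $\sum_e c_ex_e\le2$. We will either round $x$ to a good set or produce an inequality that $x$ violates.

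For each source $s$ we grow a set $A_s$. It starts as $\{s\}$, and we add a vertex $v$ whenever $x(E(A_s,v))\ge1/\beta$. Symmetrically, for each sink $t$ we grow $B_t$ from $\{t\}$, adding $v$ whenever $x(E(v,B_t))\ge1/\beta$. There are at most $2n^2$ additions. Each is justified by a set of edges, and $\beta x$ is a fractional hitting set for these edge sets. The greedy algorithm~\cite{Chv79} therefore finds a hitting set $F_0$ of cost $O(\beta\log n)$. By induction, in $F_0$ every source $s$ reaches all of $A_s$, and all of $B_t$ reaches $t$.

When a pair $p=(s,t)$ is clear from context, we write $A=A_s$ and $B=B_t$, and let
\[
\alpha(a)=x(E(A,a))\quad(a\notin A),\qquad \alpha'(b)=x(E(b,B))\quad(b\notin B).
\]
All of these numbers are less than $1/\beta$.

We proceed in stages $j=0,\dots,T-1$, where $T=\lfloor\log_2\lambda_0\rfloor+2$. Stage $j$ begins with a set $F_j\supseteq F_0$ of purchased edges of cost $\tO(\beta)$, and uses the parameters
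\[
u=2^j,\qquad \ell=\ell_j=\frac1{\beta u},\qquad \lambda=\frac{\lambda_0}{u},\qquad Q=\frac1{\beta\lambda}.
\]
We have $\lambda\ge1$ in every stage but the last, where $1/2\le\lambda<1$. Moreover,
\begin{equation}\label{eq:params}
n^2Q\ell=\beta,\qquad n\ell\le\beta,\qquad \lambda\le Q^{-1/2}\le\beta,\qquad 1/n\le Q\le 1 .
\end{equation}
Within stage $j$, we let $d$ denote shortest path distance when $F_j$ is free.

\subsection{Scores and Rounding}

We give each pair $p=(s,t)\in D$ a \emph{score} $\sigma_p$, which measures how likely we are to connect it by sampling. If $A\cap B\ne\emptyset$, then $F_0$ already connects $p$ and we set $\sigma_p=1$. Otherwise let $S_p=\{v: d(s,v)\le\ell\text{ and }d(v,t)\le\ell\}$. For $v\in S_p$ define
\[
\mu(v)=1+\beta\sum_{a\notin A:\,d(a,v)\le\ell}\alpha(a),\qquad
\mu'(v)=1+\beta\sum_{b\notin B:\,d(v,b)\le\ell}\alpha'(b).
\]
Both numbers lie in $[1,n]$. Let $W_p=Q\sum_{v\in S_p}\min\{\mu(v),\mu'(v)\}$.

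Next consider the bipartite graph whose two sides are disjoint copies of $S_p\setminus A$ and $S_p\setminus B$, with $a$ adjacent to $b$ when $d(a,b)\le\ell$. Greedily choose a maximal set $M_p$ of its edges subject to
\begin{equation}\label{eq:degree}
\deg(a)\le\lfloor\alpha(a)/Q\rfloor,\qquad \deg(b)\le\lfloor\alpha'(b)/Q\rfloor .
\end{equation}
All degrees in $M_p$ are at most $\lambda$. The score of $p$ is
\[
\sigma_p=x(E(A,B))+W_p+Q|M_p| .
\]

\begin{lemma}\label{lem:round}
In polynomial time we can sample a set $F\supseteq F_j$ that has cost $\tO(\beta)$ with probability at least $1-n^{-5}$ and connects each pair $p$ with probability $\Omega(\min\{1,\sigma_p\})$.
\end{lemma}
\begin{proof}
To \emph{link} $v$ to $v'$ means to buy a shortest path from $v$ to $v'$ if $d(v,v')\le\ell$, and to do nothing otherwise. We add the following to $F_j$, making all random choices independently.
\begin{enumerate}
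\item Two samples of edges, each containing every $e$ with probability $\min\{1,\beta x_e\}$.
\item For each $i$ with $1\le2^i\le n$, sample each vertex as an \emph{$i$-center} with probability $\min\{1,2^iQ\}$. Sample two more vertex sets $Y_i$ and $Y_i'$ at rate $2^{-i}$. Link every vertex of $Y_i$ to every $i$-center, and link every $i$-center to every vertex of $Y_i'$.
\item Sample vertex sets $X$ and $X'$ at rate $\sqrt Q$, and link every vertex of $X$ to every vertex of $X'$. For each $a\in X$, sample every edge $e$ entering $a$ with probability $\min\{1,x_e/Q\}$. Buy this sample if it costs at most $n\ell$, and otherwise link every vertex to $a$. Treat the edges leaving each $b\in X'$ symmetrically.
\end{enumerate}

We first bound the cost. Step~1 has expected cost at most $4\beta$, and each edge costs at most $1$. Every sampled vertex set has expected size at least $1$. If none exceeds its expectation by more than an $O(\log n)$ factor, the links between them cost $\tO(n^2Q\ell)=\tO(\beta)$. The rest of Step~3 is a sum of independent terms, one for each vertex and direction. Each term is at most $n\ell\le\beta$, and their total expectation is at most $4\sqrt Q/Q\le4\beta$. Chernoff bounds now give the claim about the cost.

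Fix $p$ with $A\cap B=\emptyset$. It suffices to treat the three terms of $\sigma_p$ separately. For the first term, Step~1 buys an edge of $E(A,B)$ with probability at least $1-e^{-x(E(A,B))}$.

For the second term, define $i(v)$ by $2^{i(v)}\le\min\{\mu(v),\mu'(v)\}<2^{i(v)+1}$. With probability $\Omega(\min\{1,W_p\})$ some $v\in S_p$ is an $i(v)$-center. Condition on the centers, fix such a $v$, and let $i=i(v)$. The source $s$ reaches $v$ if $s\in Y_i$. It also does so if, for some $a\notin A$ with $d(a,v)\le\ell$, we have $a\in Y_i$ and the first edge sample meets $E(A,a)$. Since $\beta\alpha(a)<1$, the event for $a$ has probability at least $2^{-i}\beta\alpha(a)/2$. These events are independent and their probabilities sum to at least $\mu(v)/2^{i+1}\ge1/2$, so one of them occurs with constant probability. The same argument with $Y_i'$ and the second edge sample independently takes $v$ to $t$.

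For the third term, let $a$ be a vertex of positive degree on the first side of $M_p$. Call $a$ \emph{active} if $a\in X$ and its sample in Step~3 meets $E(A,a)$. Since $\alpha(a)\ge Q$, this has probability at least $\pi=\sqrt Q/2$. If $a$ is active then $s$ reaches it, whether or not the sample was bought, because $d(s,a)\le\ell$. Define active vertices on the second side symmetrically. These events are independent, and for a lower bound we may assume that each has probability exactly $\pi$. Let $\xi$ count the edges of $M_p$ with two active ends, so that $p$ is connected if $\xi>0$. Then $\mathbb{E}\xi=Q|M_p|/4$. Since degrees are at most $\lambda$ and $2\lambda\pi\le1$,
\[
\mathbb{E}\xi^2\le(1+2\lambda\pi)\,\mathbb{E}\xi+(\mathbb{E}\xi)^2\le2\,\mathbb{E}\xi+(\mathbb{E}\xi)^2 .
\]
Hence $\Pr[\xi>0]\ge\mathbb{E}\xi/(2+\mathbb{E}\xi)=\Omega(\min\{1,Q|M_p|\})$.
\end{proof}

Suppose that $\sum_{p\in D}\min\{1,\sigma_p\}\ge k/(20T)$. Then $F$ connects $\Omega(k/T)$ pairs in expectation. It never connects more than $n^2$, so it achieves half of its expectation with probability at least $n^{-3}$. Among $n^5$ independent trials we therefore find an $\tO(\beta)$-good set, except with exponentially small probability, and we stop. The stage continues only if
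\begin{equation}\label{eq:low}
\sum_{p\in D}\min\{1,\sigma_p\}<\frac{k}{20T}.
\end{equation}

\subsection{Constructing the Containers}

Call $p$ \emph{live} in this stage if $\sigma_p<1$, and fix a live pair. For $a\in S_p\setminus A$ and $b\in S_p\setminus B$ let
\begin{align*}
K(a)&=\{v\in S_p:\ \mu(v)\le\mu'(v)\text{ and }d(a,v)\le\ell\},\\
K'(b)&=\{v\in S_p:\ \mu(v)>\mu'(v)\text{ and }d(v,b)\le\ell\}.
\end{align*}
A vertex $a$ of the first side is \emph{blocked} if $|K(a)|>\lambda$ or if its constraint in~\eqref{eq:degree} is tight. Blocked vertices $b$ of the second side are defined in the same way, using $K'(b)$. Let $Z_{p,j}$ be the union of $E(A,B)$, the sets $E(A,a)$ for blocked $a$, and the sets $E(b,B)$ for blocked $b$.

\begin{lemma}\label{lem:blocked}
Every live pair has $x(Z_{p,j})\le4\sigma_p$.
\end{lemma}
\begin{proof}
Exchanging the order of summation gives
\[
\sum_a\alpha(a)|K(a)|\le\sum_{v\in S_p:\,\mu(v)\le\mu'(v)}\frac{\mu(v)}{\beta}\le\frac{W_p}{\beta Q}=\lambda W_p .
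\]
So the values $\alpha(a)$ with $|K(a)|>\lambda$ sum to at most $W_p$. If the constraint of $a$ is tight, then $\alpha(a)<Q(\deg(a)+1)$. These values sum to at most $Q|M_p|+Q|S_p|\le Q|M_p|+W_p$. The second side is symmetric, so $x(Z_{p,j})\le x(E(A,B))+4W_p+2Q|M_p|$.
\end{proof}

The last stage ends here. In the other stages $\lambda\ge1$, and we go on as follows. An \emph{option} is a triple $(p,a,b)$ in which $p$ is live, $ab\in M_p$, and neither $a$ nor $b$ is blocked. By~\eqref{eq:low} there are at most $k/Q=k\beta\lambda$ options. The \emph{container} of an option is $K(a)\cup K'(b)$, which has at most $2\lambda$ vertices.

With each option we associate some sets of edges, called its \emph{slots}. It has two \emph{end} slots, $E(A,a)$ and $E(b,B)$. It also has an \emph{inner} slot $\{e\}$ for every edge $e$ with both endpoints in its container. So it has at most $4\lambda^2$ inner slots and at most $6\lambda^2$ slots in all. Slots of different options are always counted separately, even if they are equal as sets. A slot is \emph{open} with respect to an edge set $F$ if it contains no edge of $F$.

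We finish the stage by growing $F_j$ into $F_{j+1}$. As long as some edge of cost at most $\ell$ lies in at least $k\ell\lambda^3$ open inner slots or in at least $k\ell\lambda$ open end slots, we add it. There are at most $4k\beta\lambda^3$ inner slots and at most $2k\beta\lambda$ end slots, and each can be closed only once. So we add at most $6\beta/\ell$ edges, and $c(F_{j+1})\le c(F_j)+6\beta$.

\subsection{A Separating Inequality}

Suppose that~\eqref{eq:low} holds in all $T$ stages. By Lemma~\ref{lem:blocked}, the vector $y=x$ then violates
\begin{equation}\label{eq:cut}
\sum_{j=0}^{T-1}\ \sum_{p\text{ live in stage }j}y(Z_{p,j})\ \ge\ k/5 .
\end{equation}
If the indicator vector of $H^*$ satisfies~\eqref{eq:cut}, we have a cutting plane. We now describe what happens if it does not.

Call $p\in D^*$ \emph{clean} if it is cheap, it is live in every stage, and $P_p$ avoids every $Z_{p,j}$. For a clean pair, $A$ and $B$ are disjoint and $P_p$ has no edge of $E(A,B)$. Its \emph{core} is the subpath of $P_p$ from the last vertex in $A$ to the first subsequent vertex in $B$. The core consists of an edge from $A$ to a vertex $a_p$, a path from $a_p$ to a vertex $b_p$ that avoids $A\cup B$, and an edge from $b_p$ to $B$. We allow $a_p=b_p$.

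Every core edge belongs to a slot, which we call its own: the end slot $E(A,a_p)$ for the first edge, the end slot $E(b_p,B)$ for the last, and the inner slot $\{e\}$ for any other edge $e$. We call a core edge open if its own slot is open. Observe that $F_0$, together with any choice of one edge from each of these slots, contains a walk from $s$ to $t$ that uses the chosen edges and follows the core from $a_p$ to $b_p$. Let $\res_j(p)$ be the total cost of the core edges that are open with respect to $F_j$.

\begin{lemma}\label{lem:clean}
If $H^*$ violates~\eqref{eq:cut}, then there are a stage $j\le T-2$ and a set $D_1$ of at least $k/(4T)$ clean pairs such that for every $p\in D_1$:
\begin{enumerate}
\item $(p,a_p,b_p)$ is an option of stage $j$, and its slots include those of the core edges of $p$;
\item $\ell_j/2<\res_{j+1}(p)\le\ell_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
At least $k/2$ pairs are cheap. By~\eqref{eq:low}, fewer than $k/20$ pairs fail to be live in some stage. Since $H^*$ violates~\eqref{eq:cut}, fewer than $k/5$ of the others have a path $P_p$ that meets some $Z_{p,j}$. So at least $k/4$ pairs are clean.

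Let $p$ be clean, and suppose that $\res_j(p)\le\ell_j$. Let $v$ be a vertex of the core from $a_p$ to $b_p$, inclusive. By the observation above, the distances $d(s,v)$, $d(v,t)$, $d(a_p,v)$, and $d(v,b_p)$ of stage $j$ are all at most $\ell_j$. Thus every such $v$ lies in $S_p$, and hence in $K(a_p)\cup K'(b_p)$. As $P_p$ avoids $Z_{p,j}$, neither $a_p$ nor $b_p$ is blocked. One of $K(a_p)$ and $K'(b_p)$ is nonempty, so $\lambda\ge1$ and $j\le T-2$. Also, the degree constraints of $a_p$ and $b_p$ are not tight, so $a_pb_p\in M_p$ by maximality. The first property therefore holds for $p$ and $j$.

Since $p$ is cheap, $\res_0(p)\le\ell_0$. Take the largest $j$ with $\res_j(p)\le\ell_j$. Then $j\le T-2$ and $\ell_j/2=\ell_{j+1}<\res_{j+1}(p)\le\res_j(p)$, which gives the second property. Some value of $j$ is shared by a $1/T$ fraction of the clean pairs.
\end{proof}

\section{The $O(n^{22/35+\eps})$-Approximation}\label{sec:algorithm}

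In this section we show how to find a good set when $H^*$ violates~\eqref{eq:cut}, and then assemble the algorithm. Fix $j$ and $D_1$ as in Lemma~\ref{lem:clean}. All options and parameters refer to stage $j$, and we make $F=F_{j+1}$ free. Recall that $c(F)=\tO(\beta)$. By Lemma~\ref{lem:amortize} with $q_0=k/(8T)$, it suffices to solve the following task:
\begin{quote}
Given a set $D'\subseteq D$ that contains at least $k/(8T)$ pairs of $D_1$, find a set that is $\tO(n^\eps\beta)$-good for $D'$.
\end{quote}
The algorithm knows $D'$ and the options, but it does not know $D_1$.

\subsection{Hubs and Candidates}

Given a \emph{type}, either inner or end, let $\mathcal{O}(h)$ be the set of options that have a slot of that type which contains the edge $h$ and is open with respect to $F$. Given also a number $N$, define the set of \emph{candidates}
\[
\C_0=\{h\in E:\ N\le|\mathcal{O}(h)|<2N\}.
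\]

\begin{lemma}\label{lem:hubs}
There are a type, powers of two $\Delta\le N$, a nonempty set $R_0\subseteq\C_0$ of \emph{hubs}, and disjoint groups $D_h\subseteq D_1\cap D'$ of size $\Delta$ for $h\in R_0$, with the following properties, where $\gamma=N/\Delta$.
\begin{enumerate}
\item For every $p\in D_h$, the hub $h$ is a core edge of $p$ that is open with respect to $F$, and $(p,a_p,b_p)\in\mathcal{O}(h)$. In particular, $c_h\le\ell$.
\item $|R_0|\Delta=\tOm(k)$ and $\Delta=\tOm(k\ell)$.
\item For the inner type, $\gamma=\tO(\lambda^3)$ and $|\C_0|/|R_0|=\tO(\beta\lambda^3/\gamma)$. For the end type, $\gamma=\tO(\lambda)$ and $|\C_0|/|R_0|\le n^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k_1=k/(16T)$, and suppose that at least $k_1$ pairs of $D_1\cap D'$ are not yet in a group. Each of them has open core edges of total cost more than $\ell/2$, and these edges lie in $H^*$. Since $c(H^*)\le1$, some edge $h$ is an open core edge of at least $k_1\ell/2$ of these pairs. For at least $k_1\ell/4$ of them its slot has the same type. Form a group from all ungrouped pairs for which $h$ is an open core edge of this type, and repeat. In the end at least $k_1$ pairs are grouped, and groups of the same type have different edges $h$.

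Different pairs have different options, so the group of $h$ has size at most $|\mathcal{O}(h)|$. Round the size of the group and $|\mathcal{O}(h)|$ down to powers of two $\Delta$ and $N$. Among the $O(\log^2n)$ combinations of a type, $\Delta$, and $N$, keep the one that accounts for the most pairs, and trim its groups to size $\Delta$. This gives the first two properties.

Since $c_h\le\ell$, the construction of $F_{j+1}$ ensures that $|\mathcal{O}(h)|<k\ell\lambda^3$ for the inner type and $|\mathcal{O}(h)|<k\ell\lambda$ for the end type. This gives the bounds on $\gamma$. An inner slot contains just one edge, so for the inner type $|\C_0|\le4k\beta\lambda^3/N$. For the end type we use $|\C_0|\le n^2$.
\end{proof}

The \emph{list} of a candidate $h$ consists of all slots, of both types, of all options in $\mathcal{O}(h)$. It has at most $2N\cdot6\lambda^2=\Lambda\Delta$ entries, where
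\[
\Lambda=12\gamma\lambda^2 .
\]

\subsection{Shrinking the Candidate Set}

The algorithm works in rounds $i=0,1,\dots$. In round $i$ it has a set $\C\subseteq\C_0$ of candidates. The analysis also maintains a set $R\subseteq\C\cap R_0$ of hubs with $|R|\ge|R_0|/u^i$. Initially $\C=\C_0$ and $R=R_0$. The budget of round $i$ is
\[
\Gamma_i=n^\eps\beta/u^i .
\]

Every round starts afresh from $F'=F$. Consider the lists of all candidates in $\C$, which have at most $\Lambda\Delta|\C|$ entries in total. As long as some edge $e\notin F'$ lies in at least $c_e\Lambda\Delta|\C|/\Gamma_i$ entries that are open with respect to $F'$, add $e$ to $F'$. Each entry is closed at most once, so $c(F'\setminus F)\le\Gamma_i$. For the rest of the round, ``open'' refers to the final set $F'$.

For an edge $e$ and a power of two $m$ with $1\le m\le\Delta$, let $\C(e,m)$ be the set of candidates in $\C$ whose lists have at least $m$ open entries containing $e$. The stopping rule gives
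\begin{equation}\label{eq:shrink}
|\C(e,m)|\le\frac{c_e\Lambda\Delta}{m\Gamma_i}\,|\C| .
\end{equation}
For $h\in R$, let $m(h,e)$ be the number of pairs in $D_h$ that have $e$ as an open core edge. Let $R(e,m)=\{h\in R:m(h,e)\ge m\}$. Each pair counted by $m(h,e)$ contributes its own open entry to the list of $h$, so $R(e,m)\subseteq\C(e,m)$.

Let $\kappa=1+\log_2\Delta$ be the number of possible values of $m$. We call $(e,m)$ a \emph{useful guess} if
\begin{equation}\label{eq:useful}
\frac{|R(e,m)|}{|R|}\ \ge\ \max\left\{\frac1u,\ \frac{c_e\Delta}{4\kappa m}\right\}.
\end{equation}
If there is a useful guess, we start the next round with $\C(e,m)$ and $R(e,m)$ in place of $\C$ and $R$. This preserves the lower bound on $|R|$. The algorithm cannot recognize a useful guess, but it can try all of them.

\begin{lemma}\label{lem:noguess}
If round $i$ has no useful guess, then from $F'$ we can find a set that is $\tO(n^\eps\beta)$-good for $D'$.
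\end{lemma}
\begin{proof}
Consider each $h\in R$ and $e\in H^*$ with $m(h,e)>0$, and let $m$ be the power of two with $m\le m(h,e)<2m$. If $|R(e,m)|<|R|/u$, we \emph{assign} $e$ to $h$. Otherwise we \emph{discard} the $m(h,e)$ pairs of $D_h$ that have $e$ as an open core edge.

In the second case $|R(e,m)|<|R|c_e\Delta/(4\kappa m)$, because $(e,m)$ is not useful. So the number of pairs discarded on account of a fixed $(e,m)$ is at most $2m|R(e,m)|\le c_e|R|\Delta/(2\kappa)$. Summing over the $\kappa$ values of $m$ and over $e\in H^*$, we discard at most $|R|\Delta/2$ pairs. At least $|R|\Delta/2$ pairs survive in the groups of the hubs in $R$.

For a fixed $e$ the sets $R(e,m)$ are nested, so $e$ is assigned to fewer than $|R|/u$ hubs. Let $J_h$ consist of $F'$, the edge $h$, and the edges assigned to $h$. When $F'$ is free,
\[
\sum_{h\in R}c(J_h)\le|R|\ell+|R|/u\le2|R|/u .
\]
The set $J_h$ contains every open core edge of every surviving pair $p\in D_h$. It therefore connects $p$ by a walk through $h$. This walk pays only for core edges that were open with respect to $F$, so it costs at most $\res_{j+1}(p)\le\ell$.

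Now suppose that fewer than $q_0=|R|\Delta/4$ pairs are deleted from $D'$. At least $q_0$ surviving pairs remain. So for some $h$, the cost of $J_h$ per remaining surviving pair of $D_h$ is at most
\[
\frac{2|R|/u}{q_0}=\frac{8}{u\Delta}=\tO\left(\frac{1}{uk\ell}\right)=\tO(\beta/k).
\]
Since $\beta\le1/\ell$, Lemma~\ref{lem:junction} finds a set that is $\tO(n^\eps\beta)$-good for the remaining pairs when $F'$ is free. Finally we pay for $F'\setminus F$ using Lemma~\ref{lem:amortize}. As $|R|\ge|R_0|/u^i$, the additional term is at most
\[
\frac{\Gamma_ik}{q_0}\le\frac{4n^\eps\beta k}{|R_0|\Delta}=\tO(n^\eps\beta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ten}
There can be at most ten consecutive useful guesses.
\end{lemma}
\begin{proof}
By~\eqref{eq:shrink} and~\eqref{eq:useful}, a useful guess in round $i$ multiplies $|\C|/|R|$ by at most $4\kappa\Lambda/\Gamma_i$. This ratio is always at least $1$, since $R$ is a nonempty subset of $\C$. So if rounds $0,\dots,g-1$ all have useful guesses, then
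\[
1\le\frac{|\C_0|}{|R_0|}\left(\frac{48\kappa\gamma\lambda^2u^{(g-1)/2}}{n^\eps\beta}\right)^{g}.
\]
Recall that $\lambda u=\lambda_0$. For the inner type take $g=11$. By Lemma~\ref{lem:hubs}, the right side is
\[
\tO\left(\frac{\beta\lambda^{3}\,\gamma^{10}\lambda^{22}u^{55}}{n^{11\eps}\beta^{11}}\right)
=\tO\left(\frac{\lambda_0^{55}}{n^{11\eps}\beta^{10}}\right)=\tO(n^{-11\eps}),
\]
because $\lambda_0^{55}=n^{220/35}=\beta^{10}$. For the end type take $g=7$. The right side is then
\[
\tO\left(\frac{n^2\lambda_0^{21}}{n^{7\eps}\beta^{7}}\right)=\tO(n^{-7\eps}),
\]
because $n^2\lambda_0^{21}=n^{154/35}=\beta^7$. In both cases it is less than $1$ for large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:violated}
There is a polynomial time procedure that, given the options and the sets $F_j$ of all stages, finds an $\tO(n^\eps\beta)$-good set whenever $H^*$ violates~\eqref{eq:cut}.
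\end{lemma}
\begin{proof}
Try every stage $j$. To solve the task stated at the start of this section, try every type, every $\Delta$ and $N$, and every sequence of at most ten guesses $(e,m)$. These choices determine $\C$ and $F'$. For each of them run the procedure of Lemma~\ref{lem:noguess}, and keep the best result. By Lemmas~\ref{lem:hubs} and~\ref{lem:ten}, one of the choices consists of useful guesses and leads to a round that has none. That choice gives a set that is $\tO(n^\eps\beta)$-good for $D'$.
\end{proof}

\subsection{The Complete Algorithm}

We now combine the rounding procedure with the search for junction trees.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$ there is a randomized polynomial time algorithm that, with high probability, gives an $O(n^{22/35+\eps})$-approximation to {\sc $k$-DSF}.
\end{theorem}
\begin{proof}
Let $\rho=\tO(n^\eps\beta)$ be an upper bound on all of the guarantees above. We show how to find a $\rho$-good set when $c(H^*)\le1$. First run the procedure of Lemma~\ref{lem:expensive}. If it does not return a $\rho$-good set, then at least $k/2$ pairs are cheap.

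Next run the ellipsoid method~\cite{GLS88}, starting from a ball that contains $[0,2]^E$. Let $x$ be the current center. If $x$ violates $x\ge0$ or $\sum_ec_ex_e\le2$, use the violated constraint as the cutting plane. Otherwise run the stages of Section~\ref{sec:containers}. If~\eqref{eq:low} fails in some stage, rounding gives a $\rho$-good set with high probability. If it holds in every stage, run the procedure of Lemma~\ref{lem:violated}, and stop if the result is $\rho$-good. If the result is not $\rho$-good, then $H^*$ satisfies~\eqref{eq:cut}. Since $x$ violates~\eqref{eq:cut}, we use it as the cutting plane.

The coefficients of~\eqref{eq:cut} are nonnegative and polynomially bounded integers, and $G$ has at most $n^2$ edges, each of cost at most $1$. So every cutting plane that we use is satisfied by the entire box $\mathbf{1}_{H^*}+[0,n^{-2}]^E$, which has volume $n^{-2|E|}$. The ellipsoid method can make only polynomially many such cuts, so it stops with a $\rho$-good set in polynomial time.

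Lemma~\ref{lem:greedy} now gives the ratio $O(\rho\log n)=\tO(n^{22/35+\eps})$. Running the algorithm with $\eps/2$ in place of $\eps$ absorbs the logarithmic factors.
\end{proof}

\end{document}
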